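# Random field spin models at two loops: isotropy fixes the anomalous terms and the lower critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-loop functional RG of the random field (RF) and random anisotropy (RA) $O(N)$ sigma models contains anomalous terms, produced by the cusp of the disorder correlator. For $N>2$ they have so far been chosen by a prescription. I show from exact identities that they all amount to one shift of the single-site spin variance. The equation in use since 2005 is not of this form. The corrected flow has no free parameter. It gives $d_{\rm lc}\simeq4-0.160\,(N_c-N)^2$ for RF and $d_{\rm lc}\simeq4-0.0024\,(N_c-N)^2$ for RA, together with a universal relation between $\eta$ and $\bar\eta$. For elastic manifolds the same correction removes a conflict with an exact bound on the roughness.

---

Amorphous magnets [1], nematics in aerogels and pinned vortex lattices all have a continuous order parameter coupled to frozen impurities. Below four dimensions such disorder destroys long-range order [2], but it may leave a phase with quasi long-range order (QLRO) [3]. Deciding whether this happens requires the lower critical dimension $d_{\rm lc}$ of that phase.

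The controlled approach is the functional RG (FRG) in $d=4-\epsilon$ [4], whose one-loop fixed points (FP) have a cusp [3,5]. Le Doussal and Wiese [6] extended it to two loops. They found that below $N_c=2.8347408$ (RF) or $N_c=9.44121$ (RA), the QLRO and critical FPs annihilate at
$$d_{\rm lc}^{\rm RF}\simeq4-0.1268\,(N_c-N)^2,\qquad d_{\rm lc}^{\rm RA}\simeq4-0.00158\,(N_c-N)^2 .$$
These values set an undetermined constant $\gamma_a$ to zero. Tissier and Tarjus obtained the same equation independently, studied its renormalization in detail, and supported the scenario by a nonperturbative truncation [7].

The delicate part of these calculations is the anomalous terms. For a one-component field they are known to three loops [8]. With several components they involve a limit that depends on the direction of approach. Ref. [9] observed that preserving the linear cusp leaves a one-parameter family of answers. It chose the direction joining the two replicas, and Ref. [6] followed this choice. The resulting theories are described in Ref. [10] as natural candidates.

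This Letter determines the anomalous terms, including $\gamma_a$, without taking that limit. The answer differs from Refs. [6,7,9]. I then recompute $d_{\rm lc}$ and obtain two-loop exponents at large $N$. The derivation is perturbative field theory, and it uses two hypotheses of the earlier work:

- (i) Loop power counting holds. For disorder of strength $g$, the ground state stays within $O(\sqrt g)$ of the field direction. The weak-disorder expansion of its mean energy may be differentiated with respect to smooth sources.
- (ii) The flow does not generate a singularity stronger than the linear cusp.

The non-anomalous terms, on which Refs. [6,7] agree, and the values of $N_c$ are taken from Ref. [6].

Consider unit spins $\vec S(x)$ at zero temperature in a volume $\Omega$, with an ultraviolet cutoff and energy
$$
\mathcal H=\int d^dx\Big[\tfrac12(\nabla\vec S)^2-M\,\vec a\cdot\vec S+V(x,\vec S)\Big].\tag{1}
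$$
The potential is Gaussian, with $\overline{V(x,\vec S)V(x',\vec S')}=\delta(x-x')R_0(\phi)$ and $\cos\phi=\vec S\cdot\vec S'$. As usual in the FRG, $R_0$ may already have a cusp. Write $\vec S=(S_0,\vec\pi)$, with $S_0$ along the unit vector $\vec a$, and let $E(\vec a)$ be the ground-state energy.

Three observables define the renormalized theory. The first is the magnetization $\mu=\overline{S_0}$. The second is the stiffness $\rho$: twisting $\vec a$ at a small rate $q$ raises the mean energy density by $\rho q^2/2$. The third is the covariance
$$\mathcal R(\phi)=\Omega^{-1}\,{\rm Cov}\big(E(\vec a),E(\vec a')\big),\qquad \cos\phi=\vec a\cdot\vec a',$$
which equals the two-replica part of the effective action [10]. Set $m^2=M\mu/\rho$ and $\partial_\ell=-m\partial_m$. Then
$$R\propto m^{-\epsilon}\mathcal R/\rho^2,\qquad\gamma=2\partial_\ell\ln\mu,\qquad\gamma_T=\partial_\ell\ln\rho .$$
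Units are such that $I=\int_k(k^2+m^2)^{-2}$ obeys $\partial_\ell I=1$ in $d=4$. All one-loop corrections involve this same integral, so to two loops the scheme differs from minimal subtraction only by a shift of $\ell$.

Let $g=-R''(0)$ and $\sigma=R'''(0^+)$, and define
$$
\Delta R=R''+(N-2)\cot\phi\,R',\qquad Q=\Big(\frac{R'}{\sin\phi}\Big)',\qquad P=(\cot\phi\,R')' .
$$
Here $\Delta$ is the Laplacian on the sphere. The result of this Letter is that, to two loops,
$$
\begin{aligned}
\partial_\ell R={}&\epsilon R+\tfrac12R''^2+\frac{N-2}{2}\frac{R'^2}{\sin^2\phi}+c\,\Delta R+2(N-2)(c+c^2)R+\tfrac12(R''+c)R'''^2\\
&+\frac{N-2}{2}\Big[(R''+c)Q^2+2\Big(\frac{R'}{\sin\phi}+c\Big)PQ+c\,(P-Q)^2\Big],
\end{aligned}\tag{2}
$$
$$
\gamma=-(N-1)c,\qquad\gamma_T=-(N-2)(c+c^2),\qquad c=g-\tfrac12\sigma^2 .\tag{3}
$$
Expanding $P$ and $Q$ at $\sigma=0$ reproduces the non-anomalous terms of Ref. [6]. The anomalous terms compare as follows:
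$$
\begin{aligned}
\text{Eq. (2):}\quad&-\tfrac12\sigma^2\big[\Delta R+2(N-2)R\big],\\
\text{Ref. [6]:}\quad&-\sigma^2\Big[\tfrac{N+2}{8}R''+\tfrac{N-2}{4}\cot\phi\,R'+2(N-2)\gamma_aR\Big].
\end{aligned}\tag{4}
$$
They agree at $N=2$. For $N>2$ no choice of $\gamma_a$ makes them agree. The coefficient of $\sigma^2$ in $\gamma$ also changes, from $(3N-2)/8$ to $(N-1)/2$.

To derive (2) and (3), add a deterministic potential $W(x,\vec S)$ to $V$. Let $K_k^{a}$ be the $k$-th functional derivative of the mean energy $\overline{E(\vec a)}[W]$ at $W=0$. The Wiener chaos expansion [11] is the exact identity
$$
\Omega\,\mathcal R(\phi)=\sum_{k\ge1}\frac1{k!}\int K_k^{a}(\{x_i,\vec S_i\})\,K_k^{a'}(\{x_i,\vec S_i'\})\prod_{i=1}^kR_0(\vec S_i,\vec S_i').\tag{5}
$$
For exponentials of linear functionals of $V$ this is Wick's theorem, and it extends to other functionals by linearity and density.

Each kernel in (5) refers to a single copy of the system. By (i), it is concentrated near the field direction of that copy. At fixed $0<\phi<\pi$, the explicit factors $R_0$ are therefore evaluated where they are smooth, and they act as smooth sources. The cusp can enter only through the kernels, and $K_k^a$ does not depend on $\vec a'$.

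Consider first $k\ge2$. Let $\vec S_W$ be the minimizer at $V=0$ and $\mathcal G[W]$ its inverse Hessian. At the deterministic point $\vec S_W$ the random force has covariance $-R_0''(0)\delta_{ij}$, with or without a cusp. It displaces the spins by $O(\sqrt g)$, and over this distance $V$ is linear up to $o(g)$. Hence
$$
\overline E[W]=E_{V=0}[W]+\tfrac12R_0''(0)\,{\rm Tr}\,\mathcal G[W]+o(g).\tag{6}
$$
Two loops means order $g^3$ in (5). The terms $k\ge4$ are $O(g^4)$. The term $k=3$ needs only the first term of (6), and $k=2$ needs only the first two. None of these contains $\sigma$. Thus **all terms with $k\ge2$ are those of the analytic theory**.

The remaining kernel $K_1^a(x,\vec S)$ is the probability density of the ground-state spin at $x$. It is invariant under the group $O(N-1)$ fixing $\vec a$. Its odd moments vanish, and exactly
$$\overline{\pi_i\pi_j}=v\,\delta_{ij}.$$
Averaging a smooth function $f$ with it gives $f(\vec a)+\frac12v\,\Delta f(\vec a)$, plus terms containing fourth and higher moments. Doing this in both arguments of $R_0$ gives
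$$
\mathcal R\big|_{k=1}=R_0+v\,\Delta R_0+\dots\tag{7}
$$
The omitted terms start at order $g^3$. They are needed only at leading order, where $\vec\pi$ is Gaussian with variance $-R_0''(0)I$. So the only quantity in (5) that can be anomalous at two loops is the number $v$.

The same number controls the other two observables. For the magnetization,
$$
\mu=\overline{\sqrt{1-\pi^2}}=1-\tfrac12(N-1)v-\tfrac18\overline{(\pi^2)^2}+\dots,\tag{8}
$$
and the last term is again needed only at Gaussian order.

For the stiffness, twist $\vec a$ along $x_1$ in the $(0,1)$ plane of spin space, and undo the twist by a local rotation of the spins. The law of $V$ is unchanged. The energy acquires the terms
$$qJ+\tfrac12q^2\int_x(S_0^2+S_1^2),\qquad J=\int_x(S_0\partial_1S_1-S_1\partial_1S_0).$$
Since $\overline{S_0^2+S_1^2}=1-(N-2)v$, one has exactly
$$
\rho=1-(N-2)v-\chi_J ,\tag{9}
$$
where $\chi_J$ is the mean susceptibility of $J$ per unit volume. The part of $J$ linear in $\vec\pi$ is a total derivative, so $J=-\int_x\pi^2\partial_1\pi_1+O(\pi^5)$. Therefore $\chi_J$ starts at two loops, with one response function and two Gaussian correlators. At that order it is proportional to $R_0''(0)^2$ and has no anomalous part.

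Let $A$ be the difference between $v$ and its expression in the analytic theory. By (7)–(9), the complete anomalous corrections are
$$
\delta R=A\,[\Delta+2(N-2)]R,\qquad 2\,\delta\ln\mu=-(N-1)A,\qquad\delta\ln\rho=-(N-2)A .
$$
I have set $\epsilon=0$, since these terms are already of the highest order retained.

One more anomalous term appears when the bare disorder is eliminated. The $\phi^2$ coefficient of the one-loop correction gives
$$-R_0''(0)=g+\tfrac14(N+2)\sigma^2I+\text{analytic terms}.$$
At one loop, however, $R_0''(0)$ enters only through $v$, so this contribution has the same structure. Altogether, the cusp changes the analytic RG functions only through
$$
g\to c=g+\alpha,\qquad\alpha=\partial_\ell A+\tfrac14(N+2)\sigma^2I .\tag{10}
$$
Hypothesis (ii) has not yet been used. Eq. (10) already excludes the second line of (4), whose derivative terms are not a multiple of $\Delta R$. That expression would make one copy fluctuate differently along and across the direction of the other.

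To find $\alpha$, expand (2) at small $\phi$ with $c=g+\alpha$. One has
$$
R''+c=\alpha+\sigma\phi+\dots,\qquad \frac{R'}{\sin\phi}+c=\alpha+\tfrac12\sigma\phi+\dots,
$$
while $P,Q\to\sigma/2$ and $P-Q=O(\phi)$. The terms linear in $\phi$ are $\alpha\sigma[1+\frac{N-2}2]$ from the one-loop part and $\sigma^3[\frac12+\frac{N-2}4]$ from the two-loop part. Thus
$$
\partial_\ell R'(0^+)=\tfrac12N\sigma\,\big(\alpha+\tfrac12\sigma^2\big)+O(g^4).\tag{11}
$$
A nonzero $R'(0^+)$ is the "supercusp" excluded by (ii), a criterion due to Refs. [8,9]. Hence $\alpha=-\sigma^2/2$. This completes the derivation of (2) and (3), and in particular gives $\gamma_a=1/2$.

It also becomes clear why the graphs have a direction-dependent limit. For $N>2$ the transverse fourth derivative of $R$ grows as $\sigma/\phi$. The loop series therefore holds only for $\phi\gg\sigma$, and $g$ and $\sigma$ are coefficients extrapolated from that range. The variance $v$ belongs to $\phi=0$ and cannot be reached graph by graph.

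Several checks are available in the flat limit, an elastic manifold with $n=N-1$ components $u_i$ and roughness $\zeta$. With indices denoting derivatives and $\Delta=\partial_i\partial_i$, the same argument gives
$$
\partial_\ell R=(\epsilon-4\zeta)R+\zeta u_iR_i+\tfrac12R_{ij}R_{ij}+c\,\Delta R+\tfrac12(R_{ij}+c\,\delta_{ij})R_{ikl}R_{jkl}.\tag{12}
$$
Put $D_{ij}=R_{ij}-R_{ij}(0)\simeq\frac12\sigma|u|(\delta_{ij}+\hat u_i\hat u_j)$. The bare two-loop correction is
$$
I_A\,D_{ij}R_{ikl}R_{jkl}+\tfrac12I^2D_{ij}D_{kl}R_{ijkl}+A\,\Delta R ,
$$
where the first two terms and the two-loop integral $I_A$ are those of Eq. (4) of Ref. [9]. The coefficients of $|u|$ in the three terms are $\frac{n+1}2\sigma^3I_A$, $\frac{n^2-1}{16}\sigma^3I^2$ and $\frac{n+1}2\sigma A$. Their sum vanishes for
$$
A=-\sigma^2\Big[I_A+\frac{n-1}{8}I^2\Big].\tag{13}
$$

First, $\partial_\ell I_A=I+\frac12$. The term $\frac14(n+3)\sigma^2I$ in (10) therefore cancels for every $n$, leaving $\alpha=-\sigma^2/2$. The theory is renormalizable at this order, although this was not imposed in (13).

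Second, $n=1$ gives $A=-\sigma^2I_A$, the established result [8].

Third, at $n\to\infty$ one can compare with the saddle point with continuous replica-symmetry breaking [12]. The force correlator $y$ of the most distant states obeys
$$y=-R_0''(0)-\tfrac12\sigma\sqrt{2n(v-Iy)}.$$
Marginal stability requires the $y$-derivative of the right side to equal 1. The two conditions give $v=-R_0''(0)I-n\sigma^2I^2/8$, in agreement with (13).

A fourth check separates (12) from the earlier equation. Every term of (5) is a positive-definite function of $u$, and the first is $R_0$ convolved with probability densities. For short-range disorder this implies $\int d^nu\,\mathcal R\ge\int d^nu\,R_0>0$. At a FP the left side scales as $m^{\epsilon-(4+n)\zeta}$. One recovers the known bound (see [13] for a rigorous version)
$$
\zeta\ge\frac{\epsilon}{4+n}.\tag{14}
$$
At one loop it is saturated up to terms exponentially small in $n$ [14]. Ref. [9] finds at large $n$ the additional term
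$$-\frac{(n^2-1)(n+2)}{2(n+3)(n+4)^3}\,\epsilon^2,$$
which comes entirely from its anomalous terms. Its tabulated two-loop exponents fall below (14) for $\epsilon>0.07$ at $n=10$, and for $\epsilon>0.013$ at $n=15$. The large-$n$ method of Refs. [9,14] keeps only the terms linear in $R(u)$. For (12) their rapidly decaying positive solution is a Gaussian with $\zeta=\epsilon/(4+n)$, whatever the value of $c$. The offending term is absent.

I now return to the sigma model. The exponents are $\bar\eta=\epsilon-\gamma$ and $\eta=\gamma_T-\gamma$. Eliminating $c$ from (3) gives
$$
\eta=x-(N-2)x^2+\dots,\qquad x=\frac{\bar\eta-\epsilon}{N-1}.\tag{15}
$$
This holds to two loops at every perturbative FP, RF or RA, critical or quasi-ordered. It relies on (10) but not on the value of $\alpha$.

For the bifurcation I use the double expansion of Ref. [6]. Put $\nu=N_c-2$ and $R=g(R_c+f)$, where $f={\rm const}+O(\phi^3)$. The function $R_c$ has $R_c''(0)=-1$ and solves
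$$
\tfrac12R_c''^2+R_c''+\nu F_N=0,\qquad F_N=\frac{R_c'^2}{2\sin^2\phi}+\cot\phi\,R_c'+2R_c .\tag{16}
$$
The $\phi^2$ term gives $\sigma_c^2=4\nu/(4+\nu)$, where $\sigma_c=R_c'''(0^+)$. Each further order gives one more Taylor coefficient. To first order in $f$, the FP equation is
$$
Lf+\frac\epsilon gR_c+(N-N_c)F_N+gF_2=0,
$$
where $F_2$ is the cubic part of (2) evaluated on $R_c$, and
$$
Lf=(R_c''+1)f''+\nu\Big(\frac{R_c'}{\sin^2\phi}+\cot\phi\Big)f'+2\nu f .
$$

The solution must be even about $\phi=p/2$, where the period $p$ is $2\pi$ for RF and $\pi$ for RA. For a source $F$ with $F'(0^+)=0$, let $\Lambda[F]$ be the number for which $Lf+F-\Lambda R_c=0$ has such a solution. The FPs are then the zeros of the reduced flow
$$
\partial_\ell g=\epsilon g+B\,(N-N_c)g^2+Cg^3,\qquad B=\Lambda[F_N],\quad C=\Lambda[F_2].\tag{17}
$$
Ref. [6] gives $B=1.092$ (RF) and $0.549$ (RA), which are one-loop quantities and stay unchanged. For its equation at $\gamma_a=0$ it gives $C_{\rm old}=2.352$ and $47.6$. Subtracting the two lines of (4),
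$$
C=C_{\rm old}+\frac{4\nu^2}{4+\nu}\Big(\frac{\Lambda[F_0]}8-1\Big),\qquad F_0=R_c''-2\cot\phi\,R_c' .\tag{18}
$$

The functional $\Lambda$ can be evaluated by hand. Since
$$L\phi^{j+2}=\sigma_c(j+2)(j+1+\nu/2)\,\phi^{j+1}+\dots,$$
the equation $Lf_F=-F$ is solved term by term. Table I lists the results.

**Table I.** Coefficient of $\phi^{j+1}$ in $R_c'$ and in $f_F'$.

| | $j=1$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| RF: $R_c'$ | .415517 | 0 | −.019176 | .005900 | −.001917 | .000657 | −.000234 |
| $f'_{R_c}$ | .248890 | −.048770 | .001799 | .000095 | .000384 | −.000122 | .000113 |
| $f'_{F_0}$ | .331853 | −.084036 | .008964 | −.000795 | .000475 | −.000086 | .000094 |
| RA: $R_c'$ | .806466 | 0 | −.097971 | .024103 | −.004667 | .000853 | −.000068 |
| $f'_{R_c}$ | .054189 | −.024799 | −.004592 | .001843 | −.000471 | .000141 | −.000037 |
| $f'_{F_0}$ | .072252 | −.031523 | −.008206 | .003718 | −.001142 | .000357 | −.000101 |

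In the variable $w=\phi(1-\phi/p)$, a regular even solution is analytic at $w=p/4$. Any other solution has a branch point there. Requiring it to cancel in $f_F-\Lambda f_{R_c}$ gives the approximants
$$
\Lambda_K[F]=\frac{[w^K]f_F}{[w^K]f_{R_c}},\qquad[w^K]f=\frac1K\,[\phi^{K-1}]\frac{f'(\phi)}{(1-\phi/p)^{K}},\tag{19}
$$
where brackets denote Taylor coefficients. Table II shows that they alternate and converge geometrically. The quoted accuracy is read from this convergence.

**Table II.** Four successive approximants $\Lambda_K$.

| | RF, $K=6,7,8,9$ | RA, $K=5,6,7,8$ |
|---|---|---|
| $F_0$ | 1.1847, 1.1819, 1.1840, 1.1827 | 1.3430, 1.3481, 1.3473, 1.3474 |
| $F_N$ | 1.111, 1.083, 1.097, 1.089 | 0.5544, 0.5471, 0.5490, 0.5486 |
| $F_2$ | 2.05, 1.78, 1.90, 1.85 | 32.83, 31.06, 31.55, 31.46 |

The first row gives $\Lambda[F_0]=1.183$ (RF) and $1.347$ (RA). Eq. (18) then yields
$$C^{\rm RF}=1.861,\qquad C^{\rm RA}=31.5 .$$
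The second row reproduces the published $B$. The third row, computed directly from (2), confirms $C$ without using $C_{\rm old}$.

Both values of $C$ are positive. The mechanism of Ref. [6], which was conditional there on the size of $\gamma_a$, therefore holds. For $N<N_c$ the QLRO and critical FPs merge at $\epsilon=B^2(N_c-N)^2/4C$, so to leading order in $N_c-N$
$$
\boxed{\,d_{\rm lc}^{\rm RF}\simeq4-0.160\,(N_c-N)^2,\qquad d_{\rm lc}^{\rm RA}\simeq4-0.0024\,(N_c-N)^2 .}\tag{20}
$$
The shift below four dimensions exceeds the quoted result of Ref. [6] by about a quarter for RF and a half for RA. With $\gamma_a=1/4$ the earlier equation would give the coefficients $0.145$ and $0.0020$, and with $\gamma_a=1/2$ it would give $0.168$ and $0.0027$.

At the merging point, $\eta\simeq0.293\,(N_c-N)$ for RF and $0.0087\,(N_c-N)$ for RA. At $N=N_c$ and $d>4$, the transition has $\eta\simeq0.733\sqrt{d-4}$ and $0.178\sqrt{d-4}$ respectively.

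At large $N$ the RF transition has $\sigma=0$ [6,7] and is unaffected. The RA transition keeps its cusp, and its two-loop exponents can be found in closed form. Put $e=d-4$, $z=\cos\phi$, $R=c\,r$ and $y=dr/dz$, and now let $\nu=N-2$. Dividing (2) by $\nu c^2$, with $c=O(e/\nu)$, gives
$$
\Big(2+2c-\frac e{\nu c}\Big)r+\tfrac12y^2-zy+\frac1\nu\big(\tfrac12r''^2+r''\big)+\frac c2\,X=O(\nu^{-2}).
$$
Here $X$ is the square bracket of (2) evaluated at $R=r$ and $c=1$, and primes still denote $\phi$-derivatives.

The leading solution is the cubic FP of Ref. [6],
$$z=\tfrac12(3y-y^3),\qquad r=\tfrac34y^2-\tfrac38y^4,\qquad \frac{e}{\nu c}=\frac23 .$$
On it, $Q^2=(4-y^2)/9$ and $P=y(3-2y^2)Q$, so that
$$
r''=\tfrac13(2-7y^2+2y^4),\qquad X=\tfrac1{27}(4-y^2)(8+2y^2-22y^4+12y^6).
$$
The linearized operator is $\frac13(4-y\partial_y)$. A correction regular at $y=0$ exists only if the $y^4$ coefficient of the source vanishes. That coefficient is $-\frac38$ for $r$, $\frac{23}6$ for $\frac12r''^2+r''$, and $-\frac53$ for $X/2$. Hence
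$$
\frac e{\nu c}=\frac23-\frac{92}{9\nu}+\frac{58}9\,c .
$$
Through orders $e^2$ and $1/N$, Eq. (3) then gives
$$
\bar\eta=\frac e2+\frac1N\Big(\frac{49}2e-\frac{87}4e^2\Big),\qquad\eta=\frac1N\Big(\frac32e-\frac94e^2\Big).\tag{21}
$$
The terms linear in $e$ belong to the known one-loop theory.

To summarize, at two loops the cusp acts only through the variance of a single spin in a single copy. This fixes the form of all anomalous terms, and the linear cusp fixes their amplitude. Eqs. (2), (12) and (20) replace the corresponding results of Refs. [6,7,9]. The estimate of the KPZ upper critical dimension in Ref. [9] uses the earlier anomalous term and should be recomputed. At three loops the kernel $K_2$ can become anomalous as well. I have not determined it, so the next term in (20) remains open.
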